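\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathrm{f}}

\title{Arbitrary global dynamics in closed binary\\ coagulation--fragmentation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behaviour of the discrete coagulation--fragmentation equations without detailed balance. All reactions are binary, mass is conserved, and there are no sources or sinks. Does this structure restrict the dynamics, and in particular does it forbid chaos? We show that it does not. Fix any positive coagulation kernel growing no faster than the multiplicative one, any total mass, and any vector field pointing into a ball of any dimension. We construct a strictly positive fragmentation kernel for which every solution with this mass and finite third moment is attracted exponentially to one invariant manifold. The flow on this manifold is, up to a constant time scale, arbitrarily $C^1$-close to the given one. Hyperbolic strange attractors therefore occur for the constant, Brownian, additive and multiplicative kernels, at every mass.
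\end{abstract}

\section{Introduction and context}

Coagulation--fragmentation equations describe clusters which merge in pairs and break in two. They are used for polymers, aerosols and animal groups, and they form one of the basic infinite reaction networks with mass action kinetics \cite{BallCarr}. When the rates satisfy detailed balance there is an entropy, and convergence to equilibrium is known under a variety of further hypotheses (\cite{AizenmanBak,BCP,Carr,Canizo}, for example). Without detailed balance, convergence has been proved for small mass in a class of kernels \cite{FournierMischler}, and for some special rates \cite{DLP}.

Our concern is what else can happen. Pego and Vel\'azquez \cite{PegoVelazquez} point out that it is unclear whether the structure of these networks by itself forces convergence. Budzinskiy, Matveev and Krapivsky \cite{BMK} raise the problem of finding persistent oscillation and chaos in aggregation--fragmentation processes. Oscillation has been found in several related models: with a source and a sink \cite{BallEtAl}, with collisions which shatter clusters into monomers \cite{Matveev,BMK}, and in Becker--D\"oring equations whose largest cluster atomises \cite{PegoVelazquez}. These models are either open or have reactions which are not binary. As far as we know, chaos has not been established for the closed binary equations.

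We show that these equations reproduce every structurally stable dissipative dynamics in finite dimensions. Two features of the result should be stressed. First, the coagulation kernel and the mass are \emph{given}. We choose only the fragmentation rates, and cannot switch off a single coagulation. Second, the result is \emph{global}. It describes all solutions of the given mass with finite third moment, and identifies the whole attractor.

Results of this type go back to Smale's theorem on competing species \cite{Smale}, and to Korzukhin's approximation of polynomial systems, over finite times, by closed bimolecular networks \cite{Korzukhin}. Our proof uses two operations known to preserve nondegenerate equilibria of finite networks: inserting short-lived intermediates \cite{FeliuWiuf,BanajiPantea}, and adding reactions with small rates \cite{JoshiShiu,BanajiPantea}. As we need infinitely many of each, and must follow all trajectories, we control them by the Lyapunov--Perron method \cite{Henry,ChowLu}. The remaining ingredient is an arithmetic choice of cluster sizes which allows binary fragmentation to encode birth, death and heredity.

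Section~\ref{secback} fixes the setting, and Section~\ref{secex} explains the mechanism on an example. The results are stated in Section~\ref{secres} and proved in Section~\ref{secproofs}. We end by noting some limitations.

\section{Background on coagulation--fragmentation equations}
\label{secback}

Let $c_k$ be the concentration of clusters of size $k\geq1$. Given symmetric nonnegative kernels $a=(a_{ij})$ and $b=(b_{ij})$, the reactions $(i)+(j)\rightleftharpoons(i+j)$ give
\begin{equation}
\label{CF}
\dot c_k=\frac12\sum_{i+j=k}(a_{ij}c_ic_j-b_{ij}c_k)-\sum_{j\geq1}(a_{kj}c_kc_j-b_{kj}c_{k+j}).
\end{equation}
Thus sizes $i\neq j$ merge at rate $a_{ij}c_ic_j$, and two clusters of size $i$ at rate $\frac12a_{ii}c_i^2$. A cluster of size $k$ breaks at the total rate $\Gamma_k:=\frac12\sum_{i+j=k}b_{ij}$. To specify $b$ is to specify a rate for each way of breaking each size in two. We assume throughout that, for some constant $A$,
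\begin{equation}
\label{kernel}
0<a_{ij}\leq A\,ij .
\end{equation}
This covers the constant kernel, the Brownian kernel $(i^{1/3}+j^{1/3})(i^{-1/3}+j^{-1/3})$, and the kernels $i+j$ and $ij$.

\begin{notation}[Spaces and solutions]
$X_\nu$ is the space of real sequences with $\|c\|_\nu:=\sum_kk^\nu|c_k|<\infty$. The \emph{mass} of $c$ is $\sum_kkc_k$, and $P_\rho$ is the set of nonnegative elements of $X_3$ with mass $\rho$. We always have $\Gamma_k=O(k^2)$, so that the right-hand side of (\ref{CF}) is a continuous map $X_3\to X_1$. A \emph{solution} is a curve, continuous in $X_3$ and $C^1$ in $X_1$, which satisfies (\ref{CF}). Solutions conserve mass. A solution is \emph{entire} if it is defined for all $t\in\R$, and boundedness refers to $X_3$.
\end{notation}

Let $B$ be the closed unit ball in $\R^n$. A $C^1$ vector field $G$ on $B$ is \emph{inward} if $G(p)\cdot p<0$ on $\partial B$.

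\begin{defn}[Global realisation]
\label{defreal}
Let $G$ be inward. We say that (\ref{CF}) \emph{globally realises $G$ at mass $\rho$} if each initial value in $P_\rho$ has a unique solution on $[0,\infty)$, this solution stays in $P_\rho$, and there are $\lambda>0$ and a $C^1$ embedding $\iota\colon B\to X_3$ with the following properties. Here the \emph{lift} of a trajectory $p(\cdot)$ of $G$ is the curve $t\mapsto\iota(p(\lambda t))$.
\begin{enumerate}
\item[(i)] Every lift solves (\ref{CF}).
\item[(ii)] Every solution in $P_\rho$ converges exponentially in $X_3$, as $t\to\infty$, to a lift.
\item[(iii)] The bounded entire solutions in $P_\rho$ are exactly the lifts of the entire trajectories of $G$ in $B$.
\item[(iv)] $\iota$ maps each asymptotically stable compact invariant set of $G$ to an asymptotically stable subset of $P_\rho$.
\end{enumerate}
\end{defn}

By (iii), the flow on the global attractor of (\ref{CF}) in $P_\rho$ is conjugate to the flow on the global attractor of $\lambda G$. We do not require the other points of $\iota(B)$ to be nonnegative.

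\section{An illustrative example}
\label{secex}

This section is informal, and the proofs do not depend on it. Take $a\equiv2$. We let a few \emph{slow} sizes persist, and make all other sizes break very quickly.

{\bf Base network: a reservoir.} Let the slow sizes be $1,2,4,\ldots,256$. A sum of two of them determines its summands. Whenever the sum is not itself slow, we let it break straight back into these summands. The only reactions with a net effect are then $(2^j)+(2^j)\rightleftharpoons(2^{j+1})$, and these relax to equilibrium.

{\bf Modification 1: an inert size.} Declare $84$ to be slow too. Sums of two slow sizes still determine their summands, so every encounter involving this size can be undone. Its concentration $x$ is approximately conserved.

{\bf Modification 2: death.} Now change the fate of size $168$:
\[
(84)+(84)\to(168)\to(85)+(83),\qquad (85)\to(84)+(1).
\]
Size $83$ sheds clusters of size $4$ until it reaches $(3)\to(1)+(2)$. On the way it stays congruent to $3$ modulo $4$, and so avoids the sizes used for other purposes. The net effect is that one cluster of size $84$ is returned to the reservoir.

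{\bf Modification 3: birth.} With small probability, let the encounter with size $256$ proceed as
\[
(84)+(256)\to(340)\to(169)+(171),\qquad (169)\to(84)+(85).
\]
Size $171$ returns to the reservoir as $83$ did, and one cluster of size $84$ has become two. For small $x$ we obtain the logistic equation $\dot x\approx\eps x-x^2$.

{\bf Modification 4: heredity.} Replace $84$ by many comparable sizes, indexed by words. The sum of two such sizes identifies both words, so the survivor in Modification 2 can be any random function of the pair. We shall use this to shuffle letters between words until the letters are independent, as in genetic recombination \cite{Geiringer}. Each word is then a sample from the current distribution of letters. Rare mutations depending on this sample move the distribution along a Bernstein polynomial of our choice.

\section{Results on the realisation of dynamics}
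\label{secres}

We state the results here and prove the two theorems in the next section.

\begin{thm}[Arbitrary global dynamics]
\label{thmmain}
Let $a$ satisfy (\ref{kernel}), let $\rho>0$ and $\gamma>0$, and let $F$ be an inward vector field on $B\subset\R^n$. There are a kernel $b$, with $b_{ij}>0$ for all $i,j$ and $\Gamma_k=O(k^2)$, and an inward vector field $G$, with $\|G-F\|_{C^1}<\gamma$, such that (\ref{CF}) globally realises $G$ at mass $\rho$.
\end{thm}

The growth of $\Gamma_k$ serves only to offset the growth of $a$.

\begin{thm}[Bounded rates]
\label{thmbounded}
If $a$ is bounded, then the kernel $b$ in Theorem~\ref{thmmain} can be chosen with $\sup_k\Gamma_k<\infty$.
\end{thm}

\begin{cor}[Chaos, oscillation and multistability]
\label{corchaos}
For each $a$ satisfying (\ref{kernel}) and each $\rho>0$, each of the following occurs in $P_\rho$ for some strictly positive $b$.
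\begin{enumerate}
\item[(a)] There is an asymptotically stable compact invariant set with positive topological entropy, a dense orbit, and dense periodic orbits.
\item[(b)] There is exactly one equilibrium, which is unstable, and exactly one nonconstant periodic orbit, which is asymptotically stable. Every solution converges to one of the two.
\item[(c)] For any prescribed $m\geq1$, there are exactly $2m-1$ equilibria, of which $m$ are asymptotically stable.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $F$ have a nontrivial transitive hyperbolic attractor, for example a suspended Plykin attractor with $n=3$. Such attractors persist, up to orbit equivalence, under $C^1$-small perturbations \cite{KH}. For (b), take $n=2$ and $F(p)=(\frac14-|p|^2)p+(-p_2,p_1)$. For (c), take $n=1$ and let $F$ have exactly $2m-1$ zeros, all simple. The last two fields are structurally stable. In each case apply Theorem~\ref{thmmain} with small $\gamma$.
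\end{proof}

\begin{remark}[Relationship with convergence results]
By Corollary~\ref{corchaos}, no assumption on the mass and on a kernel $a$ in the class (\ref{kernel}) yields a strict Lyapunov function for all positive $b$. There is no conflict with the small mass result of \cite{FournierMischler}, whose smallness condition depends on the fragmentation rates. Here $b$ is chosen after $\rho$.
\end{remark}

\section{Proofs of the theorems}
\label{secproofs}

We need an invariant manifold lemma of a standard kind \cite{Henry,ChowLu}. We include its proof, since uniformity of the constants matters. Products of spaces carry the sum norm.

\begin{lemma}[Reduction]
\label{lemred}
Let $W\subset Y$ be Banach spaces with continuous inclusion. Let $S(\tau)$ be a strongly continuous semigroup on both, mapping $Y$ into $W$ for $\tau>0$. Suppose that, for some $M\geq4$,
\begin{equation}
\label{semi}
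\|S(\tau)\|_{W\to W}\leq Me^{-\tau/2},\qquad\int_0^\infty e^{\tau/2}\|S(\tau)\|_{Y\to W}\,d\tau\leq M .
\end{equation}
Let $\Omega:=\R^n\times\{w\in W:\|w\|\leq r\}$. Let $f\colon\Omega\to\R^n$ and $g\colon\Omega\to Y$ be bounded, with Lipschitz derivatives, and suppose that
\[
\|Df\|\leq\theta,\qquad\|Dg\|\leq\theta,\qquad\|g\|\leq\theta r,\qquad\text{where }\theta\leq1/(8M^2).
\]
Consider continuous solutions $\zeta=(p,w)$, with values in $\Omega$, of
\begin{equation}
\label{abstract}
p'=f(\zeta),\qquad w(\tau)=S(\tau-\tau_0)w(\tau_0)+\int_{\tau_0}^\tau S(\tau-s)g(\zeta(s))\,ds\quad(\tau_0\leq\tau).
\end{equation}
There is a $C^1$ map $h\colon\R^n\to W$, with $\|h\|\leq M\theta r$ and $\|Dh\|\leq2M\theta$, such that:
\begin{enumerate}
\item[(a)] The entire solutions are exactly the curves $(p,h(p))$ with $p'=f(p,h(p))$.
\item[(b)] For each solution $\zeta$ on $[0,\infty)$ there is an entire solution $\hat\zeta$ with
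\[
\|\zeta(\tau)-\hat\zeta(\tau)\|\leq4Me^{-\tau/2}\|w(0)-h(p(0))\|\qquad(\tau\geq0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The solutions on $(-\infty,0]$ with $p(0)=p_0$ are the fixed points of
\[
\zeta\mapsto\Big(p_0-\int_\tau^0f(\zeta(s))\,ds,\ \int_{-\infty}^\tau S(\tau-s)g(\zeta(s))\,ds\Big).
\]
The second component has norm at most $M\theta r\leq r$. In the norm $\sup_{\tau\leq0}e^{\omega\tau}\|\zeta(\tau)\|$, for both $\omega=\frac14$ and $\omega=\frac12$, the map has Lipschitz constant at most $\theta(4+M)\leq\frac12$. So there is a unique fixed point $\zeta_{p_0}$, and it is $2$-Lipschitz in $p_0$. Let $h(p_0)$ be its second component at time $0$. Then $h$ is $2M\theta$-Lipschitz.

Solve the linearisation of the fixed point equation at $\zeta_{p_0}$, with initial increment $v$, in the norm with $\omega=\frac14$. The difference between $\zeta_{p_0+v}-\zeta_{p_0}$ and this solution satisfies the same linear equation, with zero initial increment and with forcing $O(|v|^2e^{-\tau/2})$. It is therefore $O(|v|^2)$ in the norm with $\omega=\frac12$, uniformly in $p_0$. Hence $h$ is $C^1$.

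By uniqueness and time translation, every solution defined on a left half-line lies in the graph of $h$. Its first component therefore solves the globally Lipschitz equation $p'=f(p,h(p))$. Since such a solution ends at each point of the graph, (a) follows.

For (b), let $\zeta^T$ be the entire solution whose first component equals $p(T)$ at time $T$. Put $d=(d_p,d_w):=\zeta-\zeta^T$ and $Q:=\sup_{0\leq\tau\leq T}e^{\tau/2}\|d(\tau)\|$. Integrating $d_p$ backwards from $T$ and $d_w$ forwards from $0$ gives $Q\leq M\|d_w(0)\|+\theta(2+M)Q$, so that $Q\leq2M\|d_w(0)\|$. Also $\|d_w(0)\|\leq\|w(0)-h(p(0))\|+2M\theta Q$. Hence $Q\leq4M\|w(0)-h(p(0))\|$. Now let $T\to\infty$ along a sequence for which the first component of $\zeta^T(0)$ converges.
\end{proof}

\subsection{Construction of the fragmentation kernel}

Fix $a,\rho,F,\gamma$ as in Theorem~\ref{thmmain}. The construction has one small parameter $\eta$, and we set
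\[
\eps:=\eta^4,\qquad\delta:=\eps^4 .
\]
Constants $C$, and those implied by $O(\cdot)$, are independent of $\eta$ and of initial data.

{\bf Letters and words.} Using a cutoff in a thin collar outside $B$, extend $F$ to a $C^1$ field on $\R^n$ with $F(p)\cdot p<0$ for $|p|\geq1$ and $F(p)=-p$ for $|p|\geq\frac32$. Let $\Delta$ be an $n$-simplex containing the ball of radius $2$, and call its vertices \emph{letters}. Each $p\in\Delta$ is the mean of exactly one probability distribution on letters. Fix $\Lambda$ so large that $p+F(p)/\Lambda\in\Delta$ for all $p\in\Delta$.

Let $\cU$ be the set of words $u=(u_1,\ldots,u_D)$ with $D$ letters, and put $\bar u:=D^{-1}\sum_ju_j$. The Bernstein polynomial of $F$ is $F_D(p):=\E F(\bar u)$, where the letters are independent with mean $p$. For letters $\ell,\ell'$, its derivative in the direction $\ell-\ell'$ is
\[
D\,\E\Big[F\Big(\frac{u_1+\cdots+u_{D-1}+\ell}{D}\Big)-F\Big(\frac{u_1+\cdots+u_{D-1}+\ell'}{D}\Big)\Big].
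\]
By the law of large numbers, $F_D\to F$ in $C^1(\Delta)$. Fix $D\geq2$ with
\begin{equation}
\label{bern}
\|F_D-F\|_{C^1(\Delta)}<\gamma/2,\qquad F_D(p)\cdot p<0\quad\text{for }p\in\Delta,\ |p|\geq1 .
\end{equation}

The \emph{offspring} of an ordered pair of words $(u,v)$ is the random word $(\ell,v_1,\ldots,v_{D-1})$ defined as follows. With probability $1-\eta$ we take $\ell=u_1$. With probability $\eta$ we draw $\ell$ from the distribution with mean $\bar u+F(\bar u)/\Lambda$. Let $P(\alpha|u,v)$ be the probability that the offspring is the word $\alpha$. For $x\in\R^\cU$ put $P(x,x)_\alpha:=\sum_{u,v}P(\alpha|u,v)x_ux_v$.

{\bf Slow sizes.} Let $R=2^J$. We choose distinct multiples of $4$, denoted $N_u$ ($u\in\cU$), in the interval $(R/4,R/2)$, and set
\[
\cS:=\{1,2,4,\ldots,R\}\cup\{N_u:u\in\cU\}.
\]
We require that
\begin{itemize}
\item[(S)] the sums $s+s'$, for $s\leq s'$ in $\cS$, are distinct, and the only ones lying in $\cS$ are $2^j+2^j$ with $j<J$.
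\end{itemize}
This holds for the powers of $2$ alone. Add the $N_u$ one at a time. Each must avoid the numbers $s$, $s/2$, $s\pm s'$, $(s+s')/2$ and $s+s'-s''$ formed from earlier sizes. There are at most $6(J+1+|\cU|)^3$ such numbers and $2^{J-4}-1$ candidates, so the choice is possible for large $J$.

Sizes in $\cS$ are \emph{slow}, and all others are \emph{fast}. A fast size of the form $s+s'$ with $s,s'\in\cS$ is an \emph{encounter size}. Rescaling time, we may assume that $a\geq2$ on $\cS\times\cS$.

{\bf The reservoir.} Let $(2^j)\to(2^{j-1})+(2^{j-1})$ have rate $K$ for $1\leq j\leq J$. Consider for a moment only these reactions and their reverses. The masses $m_j=2^jc_{2^j}$ obey $\dot m=V(m)$, where $m=(m_1,\ldots,m_J)$ and
\[
V_j(m)=K(m_{j+1}-m_j)+k_{j-1}m_{j-1}^2-k_jm_j^2 .
\]
Here $m_0=\rho-\sum_{j\geq1}m_j$, $m_{J+1}=0$, $k_j=2^{-j}a_{2^j,2^j}$ for $j<J$, and $k_J=0$. There is an equilibrium $\bar m$ with $\bar m_0,\ldots,\bar m_J>0$: set $\bar m_j=k_{j-1}\bar m_{j-1}^2/K$, and adjust $\bar m_0$ to get mass $\rho$. Put $\bar c_R:=\bar m_J/R$.

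Give $\R^J$ the norm $|m|=\sum_j2^j|m_j|$. The linear map $m\mapsto(m_{j+1}-m_j)_j$ is minus the identity plus a map of norm at most $\frac12$. The quadratic terms of $V$ have a Lipschitz constant on $\{m\geq0:\sum_{j\geq1}m_j\leq\rho\}$ which is independent of $K$. Fix $K$ so that $K/2$ exceeds this constant by at least $1$. Then $V$ contracts distances on this set at rate at least $1$, and $H:=DV(\bar m)$ satisfies $\|e^{tH}\|\leq e^{-t}$.

{\bf Fast sizes.} Each fast size $k$ breaks at total rate $k^2/\delta$, with the following outcomes.
\begin{itemize}
\item[(F1)] If $k=N_u+N_v$, then for each word $\alpha$ it breaks into $N_\alpha+1$ and $k-N_\alpha-1$ with probability $\big(P(\alpha|u,v)+P(\alpha|v,u)\big)/a_{N_u,N_v}$. Otherwise it breaks into $N_u$ and $N_v$.
\item[(F2)] If $k=N_u+R$, it breaks into $2N_u+1$ and $R-N_u-1$ with probability $\eps/(\bar c_Ra_{N_u,R})$. Otherwise it breaks into $N_u$ and $R$.
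\item[(F3)] Every other encounter size $s+s'$ breaks into $s$ and $s'$.
\item[(F4)] The size $2N_u+1$ breaks into $N_u$ and $N_u+1$.
\item[(F5)] If $k\equiv3\pmod4$ and $3<k<R$, it breaks into $4$ and $k-4$.
\item[(F6)] Every other fast size breaks into $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$.
\end{itemize}
The probabilities are admissible for small $\eta$, and the cases are disjoint. Indeed, every slow size is $1$, $2$ or a multiple of $4$. So the only encounter size congruent to $3$ modulo $4$ is $3$, and $2N_u+1$ is not an encounter size because $2N_u\notin\cS$.

The pieces $k-N_\alpha-1$ in (F1) and $R-N_u-1$ in (F2) are positive, less than $R$, and congruent to $3$ modulo $4$. By (F5) and (F3) they end as clusters of sizes $1$, $2$ and $4$. Likewise $N_\alpha+1$ ends as $N_\alpha$ and $1$, while $2N_u+1$ ends as $N_u$, $N_u$ and $1$.

{\bf Two small additions.} For each word $u$, let $(R)\to(N_u+1)+(R-N_u-1)$ have rate $\eps^2\eta^2/(\bar c_R|\cU|)$. Finally add $\delta2^{-i-j}$ to every $b_{ij}$. This completes the definition of $b$. It is strictly positive, and $\Gamma_k/k^2$ is bounded for each fixed $\eta$.

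\subsection{Estimates for all solutions}

Write (\ref{CF}) as $\dot c=\delta^{-1}\Phi c+\cN(c)$, where $\delta^{-1}\Phi$ describes (F1)--(F6). By (\ref{kernel}), $\cN$ is a continuous polynomial of degree two from $X_3$ to $X_2$, and from $X_2$ to $X_1$, with bounds independent of $\eta$. A subscript $\fa$ denotes restriction to fast sizes, and $L$ is the block of $\Phi$ on these sizes. Thus
\begin{equation}
\label{fast}
\dot c_\fa=\delta^{-1}Lc_\fa+\cN(c)_\fa .
\end{equation}
In (F1)--(F6) each piece of a cluster of size $k$ has size at least $k/(2R)$. Hence there is $\kappa>0$, independent of $\eta$, such that the pieces $i,j$ satisfy
\begin{equation}
\label{gap}
k^\nu-i^\nu-j^\nu\geq\kappa k^\nu\qquad(\nu=2,3).
\end{equation}

\begin{lemma}[Fast fragmentation]
\label{lemfast}
On sequences supported on fast sizes, $L$ defines a strongly continuous contraction semigroup in each of $X_1,X_2,X_3$, and
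\[
\|e^{tL}\|_{X_3\to X_3}\leq e^{-\kappa t},\qquad\|e^{tL}\|_{X_2\to X_3}\leq(\kappa t)^{-1/2}e^{-\kappa t/2}.
\]
\end{lemma}

\begin{proof}
By linearity and density it suffices to treat nonnegative data of finite support. As sizes only decrease, $v(t)=e^{tL}v(0)$ then solves a finite linear system and is nonnegative. Its mass does not increase, and (\ref{gap}) gives $\frac{d}{dt}\|v\|_\nu\leq-\kappa\|v\|_{\nu+2}$ for $\nu=2,3$. This proves the first bound. H\"older's inequality gives $\|v\|_3^3\leq\|v\|_2^2\|v\|_5$, so $\frac{d}{dt}\|v\|_3\leq-\kappa\|v\|_3^3/\|v(0)\|_2^2$. Hence $\|v(t)\|_3\leq(2\kappa t)^{-1/2}\|v(0)\|_2$. Use this on $[0,t/2]$ and the first bound on $[t/2,t]$.
\end{proof}

Since $L$ is bounded from $X_3$ to $X_1$, the space $X_3$ lies in the domain of the generator in $X_1$. For curves continuous in $X_3$, (\ref{fast}) is therefore equivalent to its variation of constants formula. Below, \emph{eventually} means for all times beyond one which depends only on $\eta$ and on a bound for $\|c(0)\|_3$.

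\begin{lemma}[Well-posedness]
\label{lemwp}
For small $\eta$, each $c(0)\in P_\rho$ has a unique solution on $[0,\infty)$. It stays in $P_\rho$, and eventually $\|c\|_3\leq C$ and $\|c_\fa\|_3\leq C\delta$.
\end{lemma}

\begin{proof}
We use the usual truncation \cite{BallCarr}: discard all sizes above some level, and all reactions involving them. The finite system has a nonnegative solution of mass at most $\rho$. No fragmentation increases $\|c\|_3$, so (\ref{kernel}) and (\ref{gap}) give
\[
\frac{d}{dt}\|c\|_3\leq3A\|c\|_2\|c\|_3-\frac\kappa\delta\|c_\fa\|_5\leq3A\rho\|c\|_4-\frac\kappa\delta\|c_\fa\|_5\leq C-\|c\|_3 .
\]
The second step is the moment inequality $\|c\|_2\|c\|_3\leq\|c\|_1\|c\|_4$. The third holds for small $\delta$, because $\|c\|_\nu\leq R^{\nu-1}\rho+\|c_\fa\|_5$ for $\nu=3,4$.

The truncated solutions are thus bounded in $X_3$ and uniformly Lipschitz in $X_1$. A subsequence converges in $X_2$, locally uniformly in time. The limit is nonnegative, has mass $\rho$, and satisfies $\|c(t)\|_3\leq C+e^{-t}\|c(0)\|_3$. It satisfies the equations for the slow sizes and, in $X_1$, the variation of constants formula for (\ref{fast}). As $\cN(c)$ is bounded in $X_2$, this formula and Lemma~\ref{lemfast} show that $c$ is continuous in $X_3$. They also give $\|c_\fa\|_3\leq C\delta$ eventually. Uniqueness follows from the same formula and Gronwall's inequality with the integrable kernel $t^{-1/2}$.
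\end{proof}

We next count each fast cluster as the slow clusters it will become. Let $e_k$ be the $k$th unit sequence. Define $\pi\colon X_1\to\R^\cS$ recursively by $\pi e_s=e_s$ for slow $s$, and $\pi e_k=\E[\pi e_i+\pi e_j]$ for fast $k$, where $(i,j)$ is the outcome in (F1)--(F6). This map is nonnegative and preserves mass, so it is bounded independently of $\eta$. Also $\pi\Phi=0$. Therefore $z:=\pi c$ satisfies
\[
\dot z=\pi\cN(c),\qquad c=z+c_\fa-\pi c_\fa .
\]
From now on put
\[
x_u:=z_{N_u},\qquad \xi:=\sum_ux_u,\qquad m_j:=2^jz_{2^j},\qquad\beta:=z_R/\bar c_R .
\]
Then $(x,m,c_\fa)$ are affine coordinates on the sequences of mass $\rho$.

In $\pi\cN(z)$ every encounter which is undone contributes zero. By (F1), each ordered pair $(u,v)$ is replaced by its offspring at rate $x_ux_v$. By (F2), the word $u$ is duplicated at rate $\eps\beta x_u$. Consequently, on bounded subsets of $X_3$,
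\begin{align}
\dot x&=P(x,x)-2\xi x+\beta\big(\eps x+\eps^2\eta^2q^0\big)+O(\|c_\fa\|_3+\delta),\label{xeq}\\
\dot m&=V(m)+O(|x|+\eps^2+\|c_\fa\|_3),\label{meq}
\end{align}
where $q^0$ is the uniform distribution on $\cU$. The remainders are polynomials in $(x,m,c_\fa)$ with bounded coefficients, and each of their terms contains one of the indicated small quantities as a factor.

{\bf Coordinates on distributions of words.} Where $\xi\neq0$, write $x=\eps\sigma q$ with $\sum_uq_u=1$, and let $\E_q$ denote summation against $q$. Set
\[
p:=\E_qu_1,\qquad\mu_I:=\E_q\bigotimes_{j\in I}(u_j-p)\quad\text{for }I\subseteq\{1,\ldots,D\}.
\]
Then $\mu_\emptyset=1$ and $\mu_{\{1\}}=0$. Let $\mu$ be the list of the other $\mu_I$. For each $p$, the constant $1$ and the components of $\ell-p$ form a basis of the functions of a letter $\ell$, and the dual basis is affine in $p$. Hence $q\mapsto(p,\mu)$ is a polynomial bijection with polynomial inverse. The value $\mu=0$ corresponds to independent letters with mean $p$.

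When $\eta=0$, the first letter under $P(q,q)$ has mean $p$ and is independent of the others, which are distributed like the first $D-1$ letters under $q$. So its moment with index $I$ is $0$ if $1\in I$, and is $\mu_{I-1}$ otherwise, where $I-1:=\{j-1:j\in I\}$. In other words, at $\eta=0$ the map $q\mapsto P(q,q)$ is
\begin{equation}
\label{shift}
(p,\mu)\mapsto(p,Z\mu),\qquad\text{with $Z$ a constant nilpotent matrix.}
\end{equation}

Let a prime denote differentiation with respect to $\tau:=\eps t$. In terms of $y:=x/\eps=\sigma q$, equation (\ref{xeq}) reads
\begin{equation}
\label{yeq}
y'=P(y,y)-2\sigma y+y+\eta^2q^0+E,\qquad E=(\beta-1)(y+\eta^2q^0)+\eps^{-2}O(\|c_\fa\|_3+\delta).
\end{equation}
Summing the components gives
\begin{equation}
\label{sigmaeq}
\sigma'=\sigma-\sigma^2+\eta^2+O(|E|).
\end{equation}
For $\sigma$ near $1$ and bounded $q$ we get $q'=\sigma(P(q,q)-q)+O(\eta^2+|E|)$. By (\ref{shift}) and the definition of $P$,
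\begin{align}
\mu'&=\sigma(Z\mu-\mu)+O(\eta+|E|),\label{mueq}\\
p'&=\eta\sigma\big(\E_q[\bar u+F(\bar u)/\Lambda]-p\big)+O(\eta^2+|E|).\label{peq}
\end{align}
Finally, collect all variables other than $p$ into
\[
w=(w_1,w_2,w_3):=\big(\eps^{-3}c_\fa,\ \eps^{-1/2}(m-\bar m),\ (\sigma-1,\mu)\big).
\]
Let $W$ be the space of such triples, with norm $\|w_1\|_3+|w_2|+|w_3|$.

\begin{lemma}[Absorption]
\label{lemabs}
For small $\eta$, every solution in $P_\rho$ eventually satisfies $\sigma>0$, $p\in\Delta$ and $\|w\|\leq C\eta$.
\end{lemma}

\begin{proof}
All bounds below hold eventually. By Lemma~\ref{lemwp}, $\|c_\fa\|_3\leq C\delta$. Since $z$ is nonnegative with mass $\rho$, we have $0\leq\beta\leq C$. Summing (\ref{xeq}) gives $\dot\xi\leq-\xi^2+C\eps\xi+C\eps^2$, and so $\xi\leq C\eps$. By (\ref{meq}) and the contraction property of $V$, we get $|m-\bar m|\leq C\eps$. Hence $E=O(\eps)=O(\eta^4)$.

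Now (\ref{sigmaeq}) shows that $\sigma'-(\sigma-\sigma^2)$ lies between $\eta^2/2$ and $2\eta^2$. As $\sigma\geq0$, it follows that $|\sigma-1|\leq C\eta^2$. Then $q$ is a probability vector, so $p\in\Delta$. Since $Z$ is nilpotent, (\ref{mueq}) gives $|\mu|\leq C\eta$. Altogether $\|w\|\leq C(\eps+\eps^{1/2}+\eta)\leq C\eta$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmmain} and~\ref{thmbounded}}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We first put (\ref{CF}) in the form required by Lemma~\ref{lemred}. Let $r:=\eta^{1/2}$, and restrict to $\|w\|\leq r$ and to $p$ in a fixed bounded neighbourhood of $\Delta$. Write $O_1(\cdot)$ for a bound on a function and on its first derivative with respect to $(p,w)$. Substitute
\[
c_\fa=\eps^3w_1,\qquad m=\bar m+\eps^{1/2}w_2,\qquad x=\eps\sigma q(p,\mu).
\]
Then $\beta-1=O_1(\eps^{1/2})$, and the remainder in (\ref{xeq}) is $O_1(\eps^3)$. Hence $E=O_1(\eta^2)$. Similarly (\ref{meq}) becomes $\dot m=H(m-\bar m)+O_1(\eps)$. Equations (\ref{fast}), (\ref{meq}), (\ref{sigmaeq}) and (\ref{mueq}) now give
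\begin{align*}
w_1'&=(\eps\delta)^{-1}\big(Lw_1+\eps\,\cN(c)_\fa\big),\\
w_2'&=\eps^{-1}\big(Hw_2+O_1(\eta^2)\big),\\
w_3'&=H_3w_3+(\text{a fixed quadratic form in }w_3)+O_1(\eta),
\end{align*}
where $H_3:=\operatorname{diag}(-1,Z-\mathrm{Id})$ has only the eigenvalue $-1$. Define
\[
S(\tau):=\operatorname{diag}\big(e^{\tau L/(\eps\delta)},\,e^{\tau H/\eps},\,e^{\tau H_3}\big),\qquad\|(g_1,g_2,g_3)\|_Y:=\eps\delta\|g_1\|_2+\eps|g_2|+|g_3| .
\]
By Lemma~\ref{lemfast}, (\ref{semi}) holds with $M$ independent of small $\eta$. Indeed, the weights in $Y$ cancel the factors $\eps\delta$ and $\eps$ obtained on integrating the first two blocks.

Let $g$ consist of the terms in $w'$ other than the generator of $S$, and let $f$ be the right-hand side of (\ref{peq}). Then $\|g\|_Y=O(\eta)$, $\|Dg\|=O(\eta^{1/2})$ and $f=O_1(\eta)$. Multiply $f$ and $g$ by a fixed smooth cutoff in $p$ which equals $1$ near $\Delta$. The resulting maps are bounded and have Lipschitz derivatives. So Lemma~\ref{lemred} applies with $\theta=C\eta^{1/2}$, and gives $h$ with $\|h\|=O(\eta)$ and $\|Dh\|=O(\eta^{1/2})$.

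Let $\iota(p)$ be the sequence of mass $\rho$ with coordinates $(p,h(p))$. This is a $C^1$ embedding. Put
\[
G(p):=\Lambda\eta^{-1}f(p,h(p)),\qquad\lambda:=\eps\eta/\Lambda .
\]
At $w=0$ the leading term of (\ref{peq}) is $\eta F_D(p)/\Lambda$. Hence $\|G-F_D\|_{C^1(\Delta)}=O(\eta^{1/2})$. By (\ref{bern}), for small $\eta$ we have $\|G-F\|_{C^1(B)}<\gamma$ and
\begin{equation}
\label{inward}
G(p)\cdot p<0\quad\text{on a compact neighbourhood of }\{p\in\Delta:|p|\geq1\}.
\end{equation}
Well-posedness is Lemma~\ref{lemwp}. We check the four properties in Definition~\ref{defreal}.

{\bf (i)} This is Lemma~\ref{lemred}(a), since the cutoff equals $1$ on $B$.

{\bf (ii)} By Lemma~\ref{lemabs}, a solution in $P_\rho$ eventually has $p\in\Delta$ and $\|w\|<r$, and so solves (\ref{abstract}). By Lemma~\ref{lemred}(b) it converges exponentially to a solution $(\hat p,h(\hat p))$. The distance from $\hat p$ to $\Delta$ tends to zero. By (\ref{inward}), $\hat p$ enters $B$ and stays there.

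{\bf (iii)} The entry time in Lemma~\ref{lemabs} is uniform on bounded sets. So a bounded entire solution in $P_\rho$ satisfies the conclusions of that lemma at all times. By Lemma~\ref{lemred}(a) it lies on the graph of $h$. Since $p$ stays in $\Delta$ in backward time, (\ref{inward}) forces it to stay in $B$.

Conversely, let $c$ be the lift of an entire trajectory in $B$. It is bounded and has mass $\rho$, and we must show that it is nonnegative. On $\iota(B)$ the reservoir masses $m_0,\ldots,m_J$ are close to their positive equilibrium values. As $B$ lies in the interior of $\Delta$ and $\mu=O(\eta)$, each $x_u$ is at least $\eps/C$. Since $\pi c_\fa=O(\eps^3)$, all slow components of $c$ are positive.

Let $c^-$ be the negative part of $c$, which is supported on fast sizes, and put $\psi(t):=\sum_k(k-\frac12)c_k^-(t)$. Since $c$ is $C^1$ in $X_1$, this function is locally Lipschitz and can be differentiated termwise almost everywhere. Each fragmentation lowers the total of the weights $k-\frac12$ by $\frac12$. So (F1)--(F6) contribute at most $-\|c^-\|_2/(2\delta)$ to $\dot\psi$. Coagulation contributes at most a constant times
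\[
\sum_{i,j}(i+j)a_{ij}c_i^-|c_j|\leq C\|c^-\|_2 .
\]
The other fragmentations contribute at most $0$. Thus $\dot\psi\leq-\psi$ for small $\eta$. A bounded nonnegative function on $\R$ with this property vanishes, and so $c\geq0$.

{\bf (iv)} Consider a solution in $P_\rho$ starting close to the image of an asymptotically stable compact invariant set of $G$. This set lies in the interior of $B$. As $\|h\|=O(\eta)$, we may assume $\|w(0)\|\leq r/(2M)$. Then (\ref{abstract}) gives $\|w(\tau)\|\leq r/2+M\theta r<r$, and nonnegativity keeps $p$ in $\Delta$. So Lemma~\ref{lemred}(b) applies from time $0$. The solution stays uniformly close to, and converges to, a lift starting close to the invariant set. This proves asymptotic stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbounded}]
Suppose that $a\leq A$. Let every fast size break at total rate $1/\delta$ in place of $k^2/\delta$, with the same outcomes. Now $L$ is bounded on $X_3$, with $\|e^{tL}\|\leq e^{-\kappa t}$ by (\ref{gap}), and $\cN$ maps $X_3$ into itself. No smoothing is needed, and we use $\|g_1\|_3$ in place of $\|g_1\|_2$ in the norm of $Y$. The estimate in Lemma~\ref{lemwp} becomes
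\[
\frac{d}{dt}\|c\|_3\leq3A\rho\|c\|_2-\frac\kappa\delta\|c_\fa\|_3\leq C-\|c\|_3 .
\]
In the proof of (iii) take $\psi=\|c^-\|_3$, which satisfies $\dot\psi\leq(C-\kappa/\delta)\psi$. The map $\pi$ depends only on the outcomes of the fragmentations and not on their total rates, so the rest of the proof is unchanged.
\end{proof}

\section{Conclusions}

Conservation of mass and the binary form of the reactions do not rule out any structurally stable dissipative dynamics in finite dimensions. This remains so when the coagulation kernel and the mass are prescribed and every reaction is reversible. A convergence theorem without detailed balance must therefore use information about the fragmentation rates beyond their positivity and the upper bounds imposed here.

Our kernels $b$ depend very irregularly on cluster size, and the realised dynamics is slow. The proof does not address fragmentation kernels given by simple homogeneous formulae. It also relies on exact arithmetic relations between sizes, and we have not treated the equation with a continuous size variable. It would be interesting to know whether some regularity of $b$ in the sizes, well short of detailed balance, excludes chaos.

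\begin{thebibliography}{99}

\bibitem{BallCarr} J.~M. Ball and J.~Carr. The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation. \emph{J. Stat. Phys.}, 61:203--234, 1990.

\bibitem{AizenmanBak} M.~Aizenman and T.~A. Bak. Convergence to equilibrium in a system of reacting polymers. \emph{Comm. Math. Phys.}, 65:203--230, 1979.

\bibitem{BCP} J.~M. Ball, J.~Carr and O.~Penrose. The Becker--D\"oring cluster equations: basic properties and asymptotic behaviour of solutions. \emph{Comm. Math. Phys.}, 104:657--692, 1986.

\bibitem{Carr} J.~Carr. Asymptotic behaviour of solutions to the coagulation-fragmentation equations. I. The strong fragmentation case. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 121:231--244, 1992.

\bibitem{Canizo} J.~A. Ca\~nizo. Convergence to equilibrium for the discrete coagulation-fragmentation equations with detailed balance. \emph{J. Stat. Phys.}, 129:1--26, 2007.

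\bibitem{FournierMischler} N.~Fournier and S.~Mischler. Exponential trend to equilibrium for discrete coagulation equations with strong fragmentation and without a balance condition. \emph{Proc. R. Soc. Lond. A}, 460:2477--2486, 2004.

\bibitem{DLP} P.~Degond, J.-G. Liu and R.~L. Pego. Coagulation-fragmentation model for animal group-size statistics. \emph{J. Nonlinear Sci.}, 27:379--424, 2017.

\bibitem{PegoVelazquez} R.~L. Pego and J.~J.~L. Vel\'azquez. Temporal oscillations in Becker--D\"oring equations with atomization. \emph{Nonlinearity}, 33:1812, 2020.

\bibitem{BMK} S.~S. Budzinskiy, S.~A. Matveev and P.~L. Krapivsky. Hopf bifurcation in addition-shattering kinetics. \emph{Phys. Rev. E}, 103:L040101, 2021.

\bibitem{BallEtAl} R.~C. Ball, C.~Connaughton, P.~P. Jones, R.~Rajesh and O.~Zaboronski. Collective oscillations in irreversible coagulation driven by monomer inputs and large-cluster outputs. \emph{Phys. Rev. Lett.}, 109:168304, 2012.

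\bibitem{Matveev} S.~A. Matveev, P.~L. Krapivsky, A.~P. Smirnov, E.~E. Tyrtyshnikov and N.~V. Brilliantov. Oscillations in aggregation-shattering processes. \emph{Phys. Rev. Lett.}, 119:260601, 2017.

\bibitem{Smale} S.~Smale. On the differential equations of species in competition. \emph{J. Math. Biol.}, 3:5--7, 1976.

\bibitem{Korzukhin} M.~D. Korzukhin. Mathematical modelling of the kinetics of homogeneous chemical systems (in Russian). In \emph{Oscillatory Processes in Biological and Chemical Systems}. Nauka, Moscow, 1967.

\bibitem{FeliuWiuf} E.~Feliu and C.~Wiuf. Simplifying biochemical models with intermediate species. \emph{J. R. Soc. Interface}, 10:20130484, 2013.

\bibitem{BanajiPantea} M.~Banaji and C.~Pantea. The inheritance of nondegenerate multistationarity in chemical reaction networks. \emph{SIAM J. Appl. Math.}, 78:1105--1130, 2018.

\bibitem{JoshiShiu} B.~Joshi and A.~Shiu. Atoms of multistationarity in chemical reaction networks. \emph{J. Math. Chem.}, 51:153--178, 2013.

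\bibitem{Henry} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Mathematics 840. Springer, 1981.

\bibitem{ChowLu} S.-N. Chow and K.~Lu. Invariant manifolds for flows in Banach spaces. \emph{J. Differential Equations}, 74:285--317, 1988.

\bibitem{Geiringer} H.~Geiringer. On the probability theory of linkage in Mendelian heredity. \emph{Ann. Math. Statist.}, 15:25--57, 1944.

\bibitem{KH} A.~Katok and B.~Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.

\end{thebibliography}
\end{document}
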